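\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\spn}{span}

\title{Disconjugacy, totally positive banded matrices,\\
and one-sided interlacing:\\
the sharp form of the Levin--Hartman criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin and Hartman proved in 1969 that a linear differential equation is
disconjugate if its characteristic roots are real and separated by constants.
We show that separation by nonincreasing functions suffices, and that this is
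exactly the condition for disconjugacy at every speed of variation of the
coefficients. The analogous theorem holds for total positivity of banded
matrices. We deduce that real roots with gaps at least $\delta$ and speeds at
most $\delta^2/24$ force disconjugacy, whatever the order of the equation.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification:}
34C10 (Primary); 15B48, 26C10, 39A21, 42C05 (Secondary).

\tableofcontents

\section{Introduction}

This paper determines when the roots of the ``frozen'' characteristic
polynomials of a linear differential or difference equation force the equation
to be non-oscillatory. Three notions are involved: disconjugacy, total
positivity and interlacing. We start with a few words about each.

A linear differential equation
\begin{equation}\label{eq.ode}
 y^{(n)}+a_{n-1}(t)\,y^{(n-1)}+\cdots+a_0(t)\,y\;=\;0
\end{equation}
is \emph{disconjugate} on an interval if no nontrivial solution has $n$ zeros
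there, counted with multiplicity \cite{Polya,Levin,Coppel}. Its characteristic
polynomial at time $t$ is $p_t(x)=x^n+a_{n-1}(t)x^{n-1}+\cdots+a_0(t)$. An
equation with constant coefficients is disconjugate on $\R$ exactly when its
characteristic roots are real. With variable coefficients, real roots
$\lambda_1(t)\le\cdots\le\lambda_n(t)$ are not enough: the equation with
$p_t(x)=(x-t)^2$ has the solution $e^{t^2/2}\sin t$. The classical positive
result is due to Levin \cite{Levin} and Hartman \cite{Hartman69}: the equation
is disconjugate if there are constants $\nu_1<\cdots<\nu_{n-1}$ with
\begin{equation}\label{eq.LH}
 \lambda_1(t)\le\nu_1\le\lambda_2(t)\le\cdots\le\nu_{n-1}\le\lambda_n(t)
 \qquad\text{for all } t .
\end{equation}

A matrix is \emph{totally positive} if all its minors are nonnegative
\cite{Pinkus,FJ}. For a banded matrix this is the discrete counterpart of
disconjugacy. The constant-coefficient case is the theorem of Aissen,
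Schoenberg and Whitney on Toeplitz matrices \cite{ASW}, and Hartman
\cite{Hartman78} carried the theory of disconjugacy over to difference
equations. Totally positive banded matrices have lately become important as
production matrices of branched continued fractions \cite{PSZ} and as
recurrence matr'ices of multiple orthogonal polynomials \cite{BFM,Manas}.
They can be characterized by minors or by bidiagonal factorizations
\cite{Metelmann,dBP,Manas}, but these criteria require one to solve a nonlinear
recurrence.

Condition \eqref{eq.LH} says that the polynomials $p_t$ have a \emph{common
interlacer}. It does not depend on how fast the coefficients change, and it
gives nothing once the ranges of two roots overlap. So it leaves two questions.
Which motions of the roots force disconjugacy at every speed? And how slow must
an arbitrary motion be? For $n=2$ the Riccati equation answers both. For
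general $n$ we know of no earlier answer, nor of a formally stated conjecture.

We answer the first question completely. The necessary and sufficient condition
is that the roots be real and satisfy
\begin{equation}\label{eq.osi}
 \lambda_k(t)\;\le\;\lambda_{k+1}(s)
 \qquad\text{whenever } s<t \text{ and } 1\le k\le n-1
\end{equation}
(Theorem~\ref{thm.ode}). Condition \eqref{eq.LH} imposes these inequalities for
$s>t$ as well, so half of the Levin--Hartman hypothesis is superfluous and the
other half is necessary. In particular, nonincreasing real roots always give
disconjugacy, however they collide or overlap. The same condition governs the
total positivity of banded matrices (Theorem~\ref{thm.band}). For the second
question we obtain a bound that is independent of $n$, with a constant within a
factor $6$ of the best possible one (Theorem~\ref{thm.slow}).

All polynomials and matrices below are real, and $n\ge2$. We write $\cP_m$ for
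the $m$-dimensional space of polynomials of degree less than $m$.

Section~\ref{sec.prelim} contains the definitions and the classical results
that we quote. Section~\ref{sec.flag} proves an elementary lemma on flags of
polynomials, which is the heart of the sufficiency proof.
Section~\ref{sec.switch} analyzes a single change of characteristic polynomial,
which gives necessity. These results are applied to banded matrices and
production matrices in Section~\ref{sec.band}, and to differential equations in
Section~\ref{sec.ode}. Section~\ref{sec.ex} gives examples. The Appendix proves
a standard factorization lemma in the form that we need.

\section{Preliminaries}\label{sec.prelim}

\subsection{One-sided interlacing}

If $p$ is monic of degree $n$ with only real zeros, we denote them by
$\lambda_1(p)\le\cdots\le\lambda_n(p)$. A family $(p_t)$ of such polynomials,
indexed by a subset of $\R$, is \textbf{\textit{one-sidedly interlacing}} if
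the numbers $\lambda_k(t)=\lambda_k(p_t)$ satisfy \eqref{eq.osi}. Equivalently,
there are nonincreasing functions $\nu_k$ with
$\lambda_k(t)\le\nu_k(t)\le\lambda_{k+1}(t)$: one may take
$\nu_k(t)=\inf_{s\le t}\lambda_{k+1}(s)$.

A finite or infinite sequence $p_0,p_1,\ldots$ is \textbf{\textit{strict}} if
\begin{equation}\label{eq.strict}
 0<\lambda_k(p_j)<\lambda_{k+1}(p_i)
 \qquad\text{whenever } i\le j \text{ and } 1\le k\le n-1 .
\end{equation}
A one-sidedly interlacing sequence with nonnegative zeros becomes strict when
each $\lambda_k$ is replaced by $\lambda_k+k\epsilon$ with $\epsilon>0$.

\subsection{Totally positive banded matrices}

Given polynomials $f_0,f_1,\ldots$ of degree $n$, let
$B(f_0,f_1,\ldots)=(b_{il})_{i,l\ge0}$ be the matrix whose $i$th row lists the
coefficients of $z^if_i(z)$. Thus $b_{il}=0$ unless $i\le l\le i+n$. When the
$f_i$ are monic we put
\[
 p_i(x)=(-1)^nf_i(-x).
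\]
If $E$ is the shift $(Ey)_i=y_{i+1}$, then the recurrence $(p_i(E)y)_i=0$ reads
$\sum_l(-1)^{l-i}b_{il}\,y_l=0$. For $M\ge1$ and $0\le m\le n$ we set
\[
 D_{M,m}(B)=\det\,(b_{i,\,m+l})_{0\le i,l<M}.
\]

The next fact goes back to \cite{Metelmann,dBP}; we prove it in the Appendix.

\begin{lemma}[Bidiagonal factorization]\label{lem.bidiag}
Suppose that $b_{il}=0$ unless $i\le l\le i+n$, and that $D_{M,m}(B)>0$ for all
$M\ge1$ and $0\le m\le n$. Then $B$ is a product of $n$ upper-bidiagonal
matrices with positive diagonal and nonnegative superdiagonal. In particular,
$B$ is totally positive.
\end{lemma}

We also use three classical theorems (see \cite{Pinkus,FJ} for textbook
accounts).

\begin{itemize}
\item[(T1)] \cite{ASW} If the Toeplitz matrix $B(f,f,\ldots)$ is totally
positive, then all zeros of $f$ are real and nonpositive.

\item[(T2)] \cite{Cryer} Every totally positive square matrix is a product $LU$
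of a lower-triangular and an upper-triangular matrix, both totally positive.

\item[(T3)] \cite{Whitney} Suppose that the first column of a totally positive
matrix is positive in rows $m-1$ and $m$ and zero in all later rows. Subtract
from row $m$ the multiple of row $m-1$ that annihilates its first entry. The
result is totally positive.
\end{itemize}

By appending zero rows, (T2) extends to $n\times 2n$ matrices, with $L$ of size
$n\times n$. By reversing rows and columns, it also gives factorizations $UL$
of square matrices.

\subsection{Disconjugacy}

The coefficients in \eqref{eq.ode} are assumed continuous. A function or
sequence has \emph{at least $r$ sign changes} if it takes nonzero values of
alternating sign at $r+1$ increasing arguments. The following theorem of
Sherman lets us count sign changes instead of zeros.

\begin{itemize}
\item[(T4)] \cite{Sherman} If \eqref{eq.ode} is not disconjugate on an open
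interval, then some solution has $n$ simple zeros in that interval.
\end{itemize}

\section{Flags of polynomials with restricted zeros}\label{sec.flag}

\subsection{Adjoining a polynomial to a flag}

We say that a vector space $U$ of polynomials \textbf{\textit{avoids}} a list
$(\nu_1,\ldots,\nu_m)$ of real numbers if no nonzero element of $U$ is
divisible by a product $(x-\beta_1)\cdots(x-\beta_m)$ with real
$\beta_j\le\nu_j$. The $\beta_j$ need not be distinct or ordered. This property
persists when the $\nu_j$ are decreased, and that is the source of the
one-sidedness in \eqref{eq.osi}.

\begin{lemma}[Adjoining an interlaced polynomial]\label{lem.key}
Let $p$ be monic of degree $n$, with real zeros satisfying
\[
 \nu_0<\lambda_1(p)<\nu_1<\lambda_2(p)<\cdots<\nu_{n-1}<\lambda_n(p).
\]
Let $U_1\subset\cdots\subset U_{n-1}\subset\cP_n$ be subspaces such that $U_m$
has dimension $m$ and avoids $(\nu_1,\ldots,\nu_m)$. Then $U_m+\R p$ avoids
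$(\nu_0,\nu_1,\ldots,\nu_m)$ for $1\le m\le n-1$.
\end{lemma}

\begin{proof}
We use downward induction on $m$. Elements of $U_m$ are covered by the
hypothesis, so we need only consider $g\in p+U_m$. We first observe:

\medskip
\noindent
$(*)$ \emph{If $g\in p+U_m$ is divisible by $\prod_{j=0}^m(x-\beta_j)$ with
$\beta_j\le\nu_j$, then the quotient has no zero in $(-\infty,\nu_m]$.}
\medskip

\noindent
For $m=n-1$ the quotient is $1$. For $m<n-1$, such a zero would contradict the
inductive hypothesis that $U_{m+1}+\R p$ avoids $(\nu_0,\ldots,\nu_{m+1})$.

Let $\beta=(\beta_1,\ldots,\beta_m)$ with $\beta_j\le\nu_j$, and put
$q_\beta=\prod_{j=1}^m(x-\beta_j)$. The natural map $U_m\to\R[x]/(q_\beta)$ is
injective by hypothesis, hence bijective. So there is exactly one
$g_\beta\in p+U_m$ divisible by $q_\beta$. Write $g_\beta=q_\beta h_\beta$,
where $h_\beta$ is monic of degree $n-m$. Call $\beta$ \emph{good} if $h_\beta$
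has no zero in $(-\infty,\nu_0]$. We must prove that every $\beta$ is good.

\emph{Step 1: $\nu=(\nu_1,\ldots,\nu_m)$ is good.}
Suppose that $h_\nu(a)=0$ with $a\le\nu_0$. Then $f=p-g_\nu\in U_m$ agrees with
$p$ at the points $a<\nu_1<\cdots<\nu_m$, where $p$ strictly alternates in
sign. So $f$ is nonzero and vanishes in each of the $m$ open intervals between
these points. This contradicts the hypothesis on $U_m$.

\emph{Step 2: lowering one coordinate.}
Let $\gamma$ be good, with $\gamma_j=\nu_j$, and let $\beta$ agree with
$\gamma$ except that $\beta_j<\nu_j$. Put $\sigma=(-1)^{n-m+1}$ and
\[
 G=\sigma\,(x-\beta_j)\,h_\beta,\qquad
 \widetilde G=\sigma\,(x-\nu_j)\,h_\gamma .
\]
Both polynomials are positive near $-\infty$. Since $\gamma$ is good and
$\nu_j>\nu_0$, we have $\widetilde G>0$ on $(-\infty,\nu_0]$.

Suppose that $h_\beta(a)=0$ with $a\le\nu_0$. Then
\[
 G(a)=0<\widetilde G(a).
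\]
By $(*)$, the zeros of $G$ in $(-\infty,\nu_j]$, counted with multiplicity, are
exactly $a$ and $\beta_j$. Both are less than $\nu_j$, so
\[
 G(\nu_j)>0=\widetilde G(\nu_j).
\]
Hence $G-\widetilde G$ is a nonzero polynomial with a zero $b\in(a,\nu_j)$. But
then
\[
 g_\beta-g_\gamma=\sigma\,(G-\widetilde G)\prod_{l\ne j}(x-\beta_l)
\]
is a nonzero element of $U_m$ divisible by $(x-b)\prod_{l\ne j}(x-\beta_l)$.
This again contradicts the hypothesis on $U_m$. So $\beta$ is good.

Every $\beta$ is reached from $\nu$ by at most $m$ applications of Step 2.
\end{proof}

\subsection{Positivity of minors}

We now apply the lemma once for each row of a banded matrix.

\begin{proposition}[Minors of a strict sequence]\label{prop.minors}
If $p_0,p_1,\ldots$ is strict, then $B=B(f_0,f_1,\ldots)$ satisfies
$D_{M,m}(B)>0$ for all $M\ge1$ and $0\le m\le n$.
\end{proposition}

\begin{proof}
We have $D_{M,0}=\prod_{i<M}f_i(0)>0$ and $D_{M,n}=1$. So fix $M$ and let $m$
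range over $1,\ldots,n-1$. For small $\eta>0$ and $0\le j<M$, the numbers
\[
 \nu_k^{(j)}=\min_{i\le j}\lambda_{k+1}(p_i)-\eta
\]
satisfy $0<\lambda_k(p_j)<\nu_k^{(j)}<\lambda_{k+1}(p_j)$, and they are
nonincreasing in $j$. For $0\le j\le M$ define
\[
 U_m^{(j)}=\bigl\{f\in\cP_n:\
 x^jf\in\cP_m+\spn(p_0,\,xp_1,\,\ldots,\,x^{j-1}p_{j-1})\bigr\}.
\]
These spaces increase with $m$. Moreover $U_m^{(0)}=\cP_m$ and
\begin{equation}\label{eq.rec}
 U_m^{(j+1)}=\bigl\{f\in\cP_n:\ xf\in U_m^{(j)}+\R p_j\bigr\}.
\end{equation}
Since $p_j(0)\ne0$, it follows by induction that $\dim U_m^{(j)}=m$.

The space $\cP_m$ avoids every list of length $m$. Suppose that $U_m^{(j)}$
avoids $(\nu_1^{(j)},\ldots,\nu_m^{(j)})$ for each $m$. By Lemma~\ref{lem.key}
with $\nu_0=0$, and by \eqref{eq.rec}, $U_m^{(j+1)}$ avoids the same list. If
$j+1<M$, it therefore avoids $(\nu_1^{(j+1)},\ldots,\nu_m^{(j+1)})$ as well.
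Thus $U_m^{(M)}$ avoids a list of $m$ positive numbers. In particular, it
contains no nonzero multiple of $x^m$.

If $D_{M,m}=0$, then some nontrivial combination $F=\sum_{i<M}c_ix^ip_i$ has
vanishing coefficients of $x^m,\ldots,x^{m+M-1}$. Write $F=r+x^{M+m}s$ with
$r\in\cP_m$. Since $n\le\deg F<M+n$, the polynomial $x^ms$ is a nonzero element
of $U_m^{(M)}$, which is impossible. So $D_{M,m}\ne0$.

Finally, the inequalities \eqref{eq.strict} for $p_0,\ldots,p_{M-1}$ define a
convex set in the space of zeros, so $D_{M,m}$ has constant sign on this set.
When all the $p_i$ are equal, the dual Jacobi--Trudi identity gives
\[
 D_{M,m}=\det\bigl(e_{n-m+i-l}(\lambda_1,\ldots,\lambda_n)\bigr)_{0\le i,l<M}
 =s_{(M^{n-m})}(\lambda_1,\ldots,\lambda_n)>0. \qedhere
\]
\end{proof}

\begin{corollary}[Sign changes of solutions]\label{cor.signs}
If $p_0,p_1,\ldots$ is strict and $(p_i(E)y)_i=0$ for all $i\ge0$, then $y$ has
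at most $n-1$ sign changes.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop.minors} and Lemma~\ref{lem.bidiag}, $y$ is annihilated
by a product of $n$ operators $(Ty)_i=d_iy_i-s_iy_{i+1}$ with $d_i>0$ and
$s_i\ge0$. Suppose that a sequence $y$ strictly alternates at $l_0<\cdots<l_r$.
For each $j<r$, let $i$ be the last index in $[l_j,l_{j+1})$ with
$y_iy_{l_j}>0$. Then $(Ty)_i\,y_{l_j}>0$. So $Ty$ strictly alternates at $r$
indices. Starting from $r=n$, the product of the $n$ operators therefore
produces a nonzero sequence.
\end{proof}

\section{A single change of characteristic polynomial}\label{sec.switch}

Let $p$ and $q$ be monic of degree $n$ with real zeros. Put
$\mu_j=\lambda_{n+1-j}(p)$ and $\beta_j=\lambda_j(q)$, so that the $\mu_j$
decrease and the $\beta_j$ increase, in the weak sense. Define
\[
 P_m=\prod_{j=1}^m(x-\mu_j),\qquad Q_m=\prod_{j=1}^m(x-\beta_j).
\]
The \textbf{\textit{connection matrix}} $S=(S_{mj})_{0\le m,j<n}$ is the
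unit-lower-triangular matrix given by $Q_m=\sum_jS_{mj}P_j$. It depends only on
$\mu_1,\ldots,\mu_{n-1}$ and $\beta_1,\ldots,\beta_{n-1}$.

\subsection{Total positivity of the connection matrix}

\begin{lemma}[Connection matrix and interlacing]\label{lem.S}
If $S$ is totally positive, then $\mu_j\ge\beta_{n-j}$ for $1\le j\le n-1$.
That is, $\lambda_k(q)\le\lambda_{k+1}(p)$ for $1\le k\le n-1$.
\end{lemma}

\begin{proof}
We use induction on $n$. The first column of $S$ is
$S_{m0}=\prod_{i\le m}(\mu_1-\beta_i)$, which settles the case $n=2$.

Let $n\ge3$. Let $a$ be the least index in $\{1,\ldots,n-1\}$ with
$\beta_a\ge\mu_1$, and put $a=n$ if there is none. If $a<n$, then $S_{a0}\ge0$
forces $\beta_a=\mu_1$. So $S_{m0}>0$ for $m<a$ and $S_{m0}=0$ for $m\ge a$.

Apply (T3) to the rows $m=a-1,a-2,\ldots,1$ in turn. This replaces $Q_m$ by
\[
 Q_m-(\mu_1-\beta_m)\,Q_{m-1}=(x-\mu_1)\,Q_{m-1}.
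\]
Now delete row $0$ and column $0$. What remains is totally positive, and it is
the connection matrix for $\mu_2,\ldots,\mu_{n-1}$ and
$\beta'_1,\ldots,\beta'_{n-2}$, where $\beta'$ is obtained from
$\beta_1,\ldots,\beta_{n-1}$ by omitting $\beta_{\min(a,n-1)}$. By induction,
\[
 \mu_j\ge\beta'_{n-j}\ge\beta_{n-j}\qquad(2\le j\le n-1).
\]
If $a\ge n-1$, then $\mu_1\ge\beta_{n-1}$ by the discussion of $a$ above. If
$a\le n-2$, then $\mu_1\ge\mu_2\ge\beta'_{n-2}=\beta_{n-1}$.
\end{proof}

\subsection{The switched equation}

We treat continuous and discrete time together. The \textbf{\textit{switched
equation}} is one of the following.

\begin{itemize}
\item \emph{Continuous time}, $\tau\in\R$, with $D=d/d\tau$. We require
$y\in C^{n-1}(\R)$, with $p(D)y=0$ for $\tau<0$ and $q(D)y=0$ for $\tau>0$.

\item \emph{Discrete time}, $\tau\in\Z$, with $D=E$. Here the zeros of $p$ and
$q$ are assumed positive. We require $(p(D)y)(\tau)=0$ for $\tau<0$ and
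$(q(D)y)(\tau)=0$ for $\tau\ge0$.
\end{itemize}

In both cases, the pairing $\langle y,w\rangle=(w(D)y)(0)$ identifies $\cP_n$
with the dual of the solution space. So there is a unique $v(\tau)\in\cP_n$
with $y(\tau)=\langle y,v(\tau)\rangle$ for all solutions $y$. Determinants in
$\cP_n$ are taken in the basis $1,x,\ldots,x^{n-1}$.

\begin{proposition}[Necessity of one-sided interlacing]\label{prop.switch}
Suppose that
\begin{equation}\label{eq.H}
 \det\bigl(v(\tau_1),\ldots,v(\tau_n)\bigr)\ge0
 \qquad\text{whenever }\tau_1<\cdots<\tau_n .
\end{equation}
Then $\lambda_k(q)\le\lambda_{k+1}(p)$ for $1\le k\le n-1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.S} it suffices to show that $S$ is totally positive.

\emph{Step 1: three groups of times.}
The equation $p(D)u=0$ has a basis of solutions of the form
$\tau^ke^{\lambda\tau}$ (in discrete time, $\tau^k\lambda^\tau$). Order them as
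$u_1,\ldots,u_n$ so that $u_{j+1}/u_j\to0$ as $\tau\to-\infty$. Then
$u_{j+1},\ldots,u_n$ span the kernel of $P_{n-j}(D)$. The dual basis
$u_1^*,\ldots,u_n^*$ of $\cP_n$ therefore satisfies
\[
 \spn(u_1^*,\ldots,u_j^*)=P_{n-j}\,\cP_j ,
\]
and $v(\tau)=\sum_ju_j(\tau)\,u_j^*$ for $\tau<0$.

Put $a_i=v(\tau_i)$ with $\tau_1<\cdots<\tau_n<0$. Let $\tau_1\to-\infty$
first, then $\tau_2$, and so on. In this iterated limit the wedge product
$a_1\wedge\cdots\wedge a_j$, divided by $u_1(\tau_1)\cdots u_j(\tau_j)$, tends
to $u_1^*\wedge\cdots\wedge u_j^*$. So along a suitable sequence of choices,
$a_1,\ldots,a_n$ is a basis and
\begin{equation}\label{eq.left}
 \spn(a_1,\ldots,a_j)\;\to\;P_{n-j}\,\cP_j\qquad(1\le j\le n).
\end{equation}
The same argument at $+\infty$ gives bases $w_1,\ldots,w_n$, consisting of
values of $v$ at increasing large times, with
\begin{equation}\label{eq.right}
 \spn(w_{n+1-j},\ldots,w_n)\;\to\;Q_{n-j}\,\cP_j\qquad(1\le j\le n).
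\end{equation}

Between these two groups we place $c_r=v((r-1)h)$ for $1\le r\le n$. In
discrete time we take $h=1$ and put $d_r=c_r=x^{r-1}$. In continuous time we
let $h\downarrow0$, and let $d_r$ be the $(r-1)$st forward difference quotient
of $v$ at $0$. In both cases $d_r\to x^{r-1}$, and $d_r$ is a linear
combination of $c_1,\ldots,c_r$ with a positive coefficient of $c_r$. We may
assume that the $c_r$ form a basis.

\emph{Step 2: a totally positive change of basis.}
Put $b_r=(-1)^{r-1}a_{n+1-r}$. Let $X$ be the $n\times2n$ matrix whose columns
are the coordinates of $c_1,\ldots,c_n,w_1,\ldots,w_n$ in the basis
$b_1,\ldots,b_n$. Consider a minor of $X$ with rows $r_1,\ldots,r_k$. Delete
the vectors $a_{n+1-r_i}$ from the list $a_1,\ldots,a_n$, and append the $k$
vectors corresponding to the chosen columns. The determinant of the new list
equals the minor times $\det(a_1,\ldots,a_n)$. So $X$ is totally positive by
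\eqref{eq.H}.

By (T2) we can write $X=L\,(U\mid V)$ and then $V=U'L'$. Here $L,L'$ are
lower-triangular, $U,U'$ are upper-triangular, and all factors are totally
positive. They are nonsingular, because the $c_r$ and the $w_r$ are bases. So
the triangular factors have positive diagonals. Regarding bases as row vectors,
put
\[
 b'=bL=cU^{-1},\qquad w'=b'U'=w(L')^{-1}.
\]
Then
\[
 b'_r\in\spn(a_1,\ldots,a_{n+1-r}),\qquad w'_r\in\spn(w_r,\ldots,w_n).
\]
Each of $b'_r$ and $w'_r$ is also a combination of $d_1,\ldots,d_r$ with a
positive coefficient of $d_r$. Rescale them so that this coefficient is $1$.
The matrix expressing $w'$ in terms of $b'$ remains totally positive.

\emph{Step 3: the limit.}
Now $b'_r$ is the projection of $d_r$ onto $\spn(a_1,\ldots,a_{n+1-r})$ along
$\spn(d_1,\ldots,d_{r-1})$. By \eqref{eq.left} these spaces tend to the
complementary spaces $P_{r-1}\cP_{n+1-r}$ and $\cP_{r-1}$. Hence
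$b'_r\to P_{r-1}$. Likewise $w'_r\to Q_{r-1}$, by \eqref{eq.right}. So the
transpose of $S$ is a limit of totally positive matrices.
\end{proof}

\noindent
{\bf Remark.}
Step 2 is an instance of the known principle that a convex curve produces
positive triples of flags; see \cite{FG}. Total positivity of connection
matrices between Newton bases has been studied by Galvin and Pacurar \cite{GP},
under a different ordering hypothesis on the nodes.

\section{Application to banded matrices and production matrices}
\label{sec.band}

\begin{theorem}[Total positivity of banded matrices]\label{thm.band}
Let $f_0,f_1,\ldots$ be monic polynomials of degree $n$ with $f_i(0)\ne0$, and
put $p_i(x)=(-1)^nf_i(-x)$. The following are equivalent.
\begin{itemize}
\item[(a)] The zeros of every $p_i$ are real and positive, and $(p_i)_{i\ge0}$
is one-sidedly interlacing.
\item[(b)] $B(f_{i_0},f_{i_1},\ldots)$ is totally positive for every sequence
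$i_0\le i_1\le\cdots$.
\item[(c)] The same holds for every such sequence that takes at most two values.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). The sequence $p_{i_0},p_{i_1},\ldots$ is one-sidedly
interlacing. Replace each $\lambda_k$ by $\lambda_k+k\epsilon$, apply
Proposition~\ref{prop.minors} and Lemma~\ref{lem.bidiag}, and let
$\epsilon\downarrow0$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). By (T1), the zeros of each $p_i$ are real and positive.
Fix $i<j$, and consider the discrete switched equation with $p=p_i$ and
$q=p_j$. Take $M$ copies of $f_i$ followed by copies of $f_j$, and let $A$
consist of the first $2M$ rows and first $2M+n$ columns of the resulting
matrix. Label these columns $-M,\ldots,M+n-1$.

The matrix $A$ has full row rank. Its kernel consists of the vectors
$((-1)^\tau y(\tau))$, where $y$ solves the switched equation. The maximal
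minors of a matrix of full row rank are proportional to the complementary
minors of a basis of its kernel, up to the usual Laplace signs, and the factors
$(-1)^\tau$ cancel those signs. So there is a constant $\kappa$ such that
\[
 \det\bigl(v(\tau_1),\ldots,v(\tau_n)\bigr)
 =\kappa\,\det\bigl(A\text{ with columns }\tau_1,\ldots,\tau_n
 \text{ deleted}\bigr)
\]
for all column labels $\tau_1<\cdots<\tau_n$. For the labels $0,\ldots,n-1$ the
left side is $1$, so $\kappa>0$. Since $M$ is arbitrary, \eqref{eq.H} holds.
Now apply Proposition~\ref{prop.switch}.
\end{proof}

Applying the theorem to each pair in both orders, we see that the matrix is
totally positive for \emph{every} arrangement of the $f_i$, with repetitions,
if and only if the $p_i$ have positive zeros and a common interlacer.

Now let $\Pi=(\pi_{ij})_{i,j\ge0}$ satisfy $\pi_{i,i+1}=1$, and $\pi_{ij}=0$
unless $i-d\le j\le i+1$, where $d\ge1$. Such a matrix is the production matrix
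for \L{}ukasiewicz walks with falls of size at most $d$. It also defines monic
polynomials by $R_0=1$ and $xR_N=\sum_j\pi_{Nj}R_j$. These polynomials are
$d$-orthogonal in the weak sense, and $R_N$ is the characteristic polynomial of
the leading $N\times N$ submatrix of $\Pi$; see \cite[Section~3]{Sokal}.

\begin{corollary}[Production matrices with real-rooted columns]\label{cor.prod}
Suppose that for each $j\ge0$,
\[
 1+\pi_{jj}z+\pi_{j+1,j}z^2+\cdots+\pi_{j+d,j}z^{d+1}
 =\prod_{k=1}^{d+1}(1+y_{j,k}\,z)
\]
with $0\le y_{j,1}\le\cdots\le y_{j,d+1}$, and that $y_{i,k}\le y_{j,k+1}$
whenever $i<j$ and $1\le k\le d$. Then:
\begin{itemize}
\item[(a)] $\Pi$ is totally positive.
\item[(b)] All zeros of every $R_N$ are real and nonnegative.
\item[(c)] The Hankel matrix of the sequence $((\Pi^N)_{00})_{N\ge0}$ is totally
positive.
\end{itemize}
\end{corollary}

\begin{proof}
For (a) we may add $\epsilon>0$ to all the $y_{j,k}$, so assume that they are
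positive. Let $C_j$ be the displayed polynomial. The transpose of $\Pi$ is
$B(C_0,C_1,\ldots)$ with its first column deleted. After a positive rescaling
of the rows, Theorem~\ref{thm.band} applies with
$\lambda_k(p_j)=1/y_{j,d+2-k}$. Part (b) follows because a totally positive
matrix has only real nonnegative eigenvalues \cite{Pinkus}. Part (c) holds for
every row-finite totally positive production matrix \cite[Section~9]{PSZ}.
\end{proof}

\section{Application to differential equations}\label{sec.ode}

\subsection{The exact criterion}

\begin{theorem}[Sharp form of the Levin--Hartman criterion]\label{thm.ode}
Let $I$ be a nondegenerate interval, and let $(p_t)_{t\in I}$ be monic
polynomials of degree $n$ whose coefficients are continuous in $t$.
\begin{itemize}
\item[(a)] If each $p_t$ has only real zeros and \eqref{eq.osi} holds, then
\eqref{eq.ode} is disconjugate on $I$. Moreover, the equation with
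characteristic polynomial $p_{\phi(\tau)}$ is disconjugate on $\R$ for every
continuous nondecreasing $\phi\colon\R\to I$.
\item[(b)] Conversely, suppose that the latter equation is disconjugate on $\R$
for every smooth strictly increasing $\phi\colon\R\to I$. Then each $p_t$ has
only real zeros and \eqref{eq.osi} holds.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The second assertion follows from the first, since $(p_{\phi(\tau)})$ is
again one-sidedly interlacing. Suppose that a nontrivial solution of
\eqref{eq.ode} has $n$ zeros in $[a,b]\subset I$. Redefine $p_t=p_a$ for $t<a$
and $p_t=p_b$ for $t>b$. The new family is continuous, bounded and one-sidedly
interlacing on $\R$. By (T4), some solution $y$ of the new equation has at
least $n$ sign changes in a bounded open interval $(a',b')$.

For $h>0$ let $t_i=a'+ih$ and $\Delta=(E-1)/h$. Let $p_t^h$ be the monic
polynomial with zeros $\lambda_k(t)+kh$. Define a sequence $Y$ by
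\[
 (\Delta^jY)_0=y^{(j)}(a')\quad(0\le j<n),\qquad
 (p^h_{t_i}(\Delta)Y)_i=0\quad(i\ge0).
\]
The vectors $((\Delta^jY)_i)_{0\le j<n}$ form Euler's approximation to the
first-order system equivalent to \eqref{eq.ode}, with an $O(h)$ perturbation of
the coefficients. So $Y_i-y(t_i)\to0$ as $h\downarrow0$, uniformly for
$t_i\in[a',b']$. Hence $Y$ has at least $n$ sign changes when $h$ is small.

On the other hand,
\[
 h^n\,p^h_{t_i}(\Delta)=\prod_{k=1}^n\bigl(E-1-h\lambda_k(t_i)-kh^2\bigr).
\]
For small $h$, these polynomials in $E$ form a strict sequence. This
contradicts Corollary~\ref{cor.signs}.

(b) Fix $s<t$ in $I$, and put $p=p_s$, $q=p_t$ and
\[
 \phi_N(\tau)=\frac{s+t}2+\frac{t-s}{\pi}\arctan(N\tau).
\]
The coefficients of $p_{\phi_N(\tau)}$ converge boundedly to those of $p$ for
$\tau<0$, and to those of $q$ for $\tau>0$. By Gronwall's inequality, solutions
with fixed initial data at $0$ converge locally uniformly to solutions of the
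continuous switched equation.

If $p$ or $q$ had a nonreal zero, the switched equation would have a solution
with infinitely many sign changes. The $N$th equation would then fail to be
disconjugate for large $N$. So all zeros are real.

Let $y_0,\ldots,y_{n-1}$ solve the $N$th equation with
$y_k^{(l)}(0)=\delta_{kl}$. By disconjugacy, $\det(y_k(\tau_j))$ does not
vanish on the connected set $\tau_1<\cdots<\tau_n$. At $\tau_j=jh$ with
$h\downarrow0$ it is asymptotic to a positive multiple of the Vandermonde
determinant. So it is positive throughout. Letting $N\to\infty$ gives
\eqref{eq.H}, and Proposition~\ref{prop.switch} yields
$\lambda_k(t)\le\lambda_{k+1}(s)$.
\end{proof}

\subsection{Slowly moving roots}

A Gaussian substitution trades separation of the roots for a downward drift.
For $c\in\R$, let $H_c=\exp(\frac c2\,\frac{d^2}{dx^2})$, acting on
polynomials.

\begin{lemma}[Gaussian substitution]\label{lem.gauss}
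The substitution $y=e^{ct^2/2}u$ turns \eqref{eq.ode} into the equation with
characteristic polynomial $(H_cp_t)(x+ct)$.
\end{lemma}

\begin{proof}
For smooth $u$, compare the Taylor coefficients in $a$ of
\[
 y(t+a)=e^{ct^2/2}\,e^{act+ca^2/2}\,u(t+a).
\]
This shows that $y^{(k)}$ is $e^{ct^2/2}$ times the expression obtained from
$(H_cx^k)(x+ct)$ by replacing each $x^j$ with $u^{(j)}$. Now use linearity, at
each fixed $t$.
\end{proof}

The motion of zeros used in the next proof is well known; see e.g.\ \cite{CSV}.

\begin{lemma}[Zeros under the heat flow]\label{lem.heat}
Let $\delta>0$ and $c=\delta^2/12$. Let $p$ and $q$ be monic of degree $n$,
each with real zeros whose consecutive gaps are at least $\delta$. Then $H_cp$
and $H_cq$ have only real zeros, and
\[
 \max_k|\lambda_k(H_cp)-\lambda_k(H_cq)|
 \;\le\;2\max_k|\lambda_k(p)-\lambda_k(q)| .
\]
\end{lemma}

\begin{proof}
While the zeros $x_1(\tau)<\cdots<x_n(\tau)$ of $H_\tau p$ are real and simple,
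they satisfy
\[
 \dot x_k=-\sum_{j\ne k}\frac1{x_k-x_j}.
\]
The gap $g=x_{k+1}-x_k$ then obeys
\[
 \dot g=-\frac2g+\sum_{j\ne k,k+1}\frac{g}{(x_{k+1}-x_j)(x_k-x_j)}
 \;\ge\;-\frac2g .
\]
So $g^2\ge\delta^2-4\tau$, and the zeros stay real and simple for
$0\le\tau\le c$.

A first variation $\xi$ of the zeros satisfies
$\dot\xi_k=\sum_{j\ne k}(\xi_k-\xi_j)/(x_k-x_j)^2$. We have
\[
 \sum_{j\ne k}\frac1{(x_k-x_j)^2}\le\frac{\pi^2}{3\,(\delta^2-4\tau)},
\]
so Gronwall's inequality gives
\[
 \|\xi(c)\|_\infty
 \le\|\xi(0)\|_\infty\,
 \exp\int_0^c\frac{2\pi^2\,d\tau}{3\,(\delta^2-4\tau)}
 =(3/2)^{\pi^2/6}\,\|\xi(0)\|_\infty .
\]
Here $(3/2)^{\pi^2/6}<(3/2)^{5/3}<2$. The vectors with gaps at least $\delta$
form a convex set, so we may integrate this bound along the segment joining the
zeros of $p$ to those of $q$.
\end{proof}

\begin{theorem}[A speed limit independent of the order]\label{thm.slow}
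Let $\delta>0$. Suppose that the characteristic roots of \eqref{eq.ode} are
real and satisfy
\[
 \lambda_{k+1}(t)-\lambda_k(t)\ge\delta,\qquad
 |\lambda_k(t)-\lambda_k(s)|\le\frac{\delta^2}{24}\,|t-s|
\]
for all relevant $k$ and all $s,t\in I$. Then \eqref{eq.ode} is disconjugate on
$I$. The constant $1/24$ cannot be replaced by any number larger than $1/4$.
\end{theorem}

\begin{proof}
Let $c=\delta^2/12$. By Lemma~\ref{lem.heat}, each $\lambda_k(H_cp_t)$ is real
and is Lipschitz in $t$ with constant $c$. So the zeros $\lambda_k(H_cp_t)-ct$
of $(H_cp_t)(x+ct)$ are nonincreasing in $t$, and therefore satisfy
\eqref{eq.osi}. Apply Theorem~\ref{thm.ode}(a) and Lemma~\ref{lem.gauss}.

For the last assertion, take $p_t(x)=(x-ct)^2-\delta^2/4$ with any
$c>\delta^2/4$. Its roots have gap $\delta$ and speed $c$.
Lemma~\ref{lem.gauss} gives $u''+(c-\delta^2/4)u=0$, which is oscillatory.
\end{proof}

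\section{Some examples}\label{sec.ex}

\subsection{A single root of multiplicity $n$}

Take $p_t(x)=(x-\lambda(t))^n$. Then \eqref{eq.osi} says that $\lambda$ is
nonincreasing. So
\[
 \sum_{k=0}^n\binom nk\,(-\lambda(t))^{n-k}\,y^{(k)}=0
\]
is disconjugate for every continuous nonincreasing $\lambda$, although constant
separators exist only when $\lambda$ is constant.

For $\lambda(t)=-t$ this can be checked directly. Lemma~\ref{lem.gauss} with
$c=-1$ gives constant coefficients, with characteristic polynomial the Hermite
polynomial $H_{-1}x^n=\mathrm{He}_n(x)$, whose zeros are real. For
$\lambda(t)=t$ we obtain instead $i^{-n}\mathrm{He}_n(ix)$, and the equation
has oscillating solutions.

The discrete analogue is Corollary~\ref{cor.prod} with $y_{j,k}=y_j$. For every
sequence $0\le y_0\le y_1\le\cdots$, the polynomials defined by $R_0=1$,
$R_N=0$ for $N<0$, and
\[
 R_{N+1}=xR_N-\sum_{l=1}^{d+1}\binom{d+1}{l}\,y_{N+1-l}^{\,l}\,R_{N+1-l}
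\]
have only real nonnegative zeros.

\subsection{Exponentials of Stieltjes transforms}

Let $\sigma_1,\sigma_2,\ldots$ be finite positive measures on $(0,\infty)$, and
put
\[
 K(i,z)=z^i\exp\biggl(-\sum_{l=1}^i\int\frac{d\sigma_l(b)}{z+b}\biggr)
 \qquad(i\ge0,\ z>0).
\]
Then $K$ is a totally positive kernel. To see this, fix finitely many rows. By
approximation we may take the $\sigma_l$ to be finitely supported, and replace
each factor $e^{-w/(z+b)}$ by $\bigl((z+b)/(z+b+w/N)\bigr)^N$. After
multiplication by the product of all the denominators, row $i$ becomes
$z^if_i(z)$. Here $f_i$ is obtained from $f_{i-1}$ by replacing some factors
$z+b+w/N$ with $z+b$. So the zeros of the $p_i$ are nonincreasing in $i$, and
Theorem~\ref{thm.band} applies. The claim follows from the Cauchy--Binet
formula, since the kernel $z^l$ is totally positive.

\subsection{Final remarks}

The proofs of Theorems~\ref{thm.band} and~\ref{thm.ode} show that every
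obstruction is already visible in a single switch between two
constant-coefficient equations. Nothing so simple is known to us when the speed
is bounded. For $n=2$, the midpoint of the two roots satisfies the Riccati
inequality as soon as the speed is at most $\delta^2/4$, so $1/4$ is the best
constant in that case.

\begin{openproblem}
Does Theorem~\ref{thm.slow} hold for every $n$ with $1/4$ in place of $1/24$?
\end{openproblem}

\appendix
\section{Bidiagonal factorization: Proof of Lemma~\ref{lem.bidiag}}

We use induction on $n$, allowing $n=1$, and we put $D_{0,m}=1$. In all cases
$b_{ii}=D_{i+1,0}/D_{i,0}>0$. If $n=1$, then also
$b_{i,i+1}=D_{i+1,1}/D_{i,1}>0$, and we are done.

Let $n\ge2$, and let $A$ be $B$ with column $0$ deleted. Then $A$ has a single
nonzero subdiagonal, with entries $b_{ii}$ for $i\ge1$, and its leading
principal minors are $D_{M,1}>0$. Gaussian elimination defines a matrix $B'$
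with rows
\[
 B'_0=A_0,\qquad B'_i=A_i-\ell_iB'_{i-1},\qquad
 \ell_i=b_{ii}/b'_{i-1,i-1}.
\]
The pivots are $b'_{ii}=D_{i+1,1}/D_{i,1}>0$, so $\ell_i>0$. We have $b'_{il}=0$
unless $i\le l\le i+n-1$. The row operations preserve minors formed from
initial rows, so $D_{M,m}(B')=D_{M,m+1}(B)>0$. By induction, $B'$ is a product
of $n-1$ bidiagonal matrices of the required kind, and hence so is the
block-diagonal matrix $1\oplus B'$. Finally,
\[
 B=B_1\,(1\oplus B'),
\]
where $B_1$ is upper-bidiagonal with diagonal $(b_{00},\ell_1,\ell_2,\ldots)$
and superdiagonal $(1,1,\ldots)$. Nonnegative bidiagonal matrices are totally
positive, so $B$ is totally positive by the Cauchy--Binet formula. \qed

\begin{thebibliography}{99}

\bibitem{ASW} M. Aissen, I.J. Schoenberg and A.M. Whitney, On the generating
functions of totally positive sequences I, J. Analyse Math. {\bf 2}, 93--103
(1952).

\bibitem{BFM} A. Branquinho, A. Foulqui\'e-Moreno and M. Ma\~nas, Spectral
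theory for bounded banded matrices with positive bidiagonal factorization and
mixed multiple orthogonal polynomials, Adv. Math. {\bf 434}, 109313 (2023).

\bibitem{Coppel} W.A. Coppel, {\em Disconjugacy}, Lecture Notes in Mathematics
220 (Springer, 1971).

\bibitem{Cryer} C.W. Cryer, Some properties of totally positive matrices,
Linear Algebra Appl. {\bf 15}, 1--25 (1976).

\bibitem{CSV} G. Csordas, W. Smith and R.S. Varga, Lehmer pairs of zeros, the
de Bruijn--Newman constant $\Lambda$, and the Riemann hypothesis, Constr.
Approx. {\bf 10}, 107--129 (1994).

\bibitem{dBP} C. de Boor and A. Pinkus, The approximation of a totally positive
band matrix by a strictly banded totally positive one, Linear Algebra Appl.
{\bf 42}, 81--98 (1982).

\bibitem{FJ} S.M. Fallat and C.R. Johnson, {\em Totally Nonnegative Matrices}
(Princeton University Press, 2011).

\bibitem{FG} V. Fock and A. Goncharov, Moduli spaces of local systems and higher
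Teichm\"uller theory, Publ. Math. IH\'ES {\bf 103}, 1--211 (2006).

\bibitem{GP} D. Galvin and A. Pacurar, Total non-negativity of some
combinatorial matrices, J. Combin. Theory A {\bf 172}, 105179 (2020).

\bibitem{Hartman69} P. Hartman, Principal solutions of disconjugate $n$-th order
linear differential equations, Amer. J. Math. {\bf 91}, 306--362 (1969).

\bibitem{Hartman78} P. Hartman, Difference equations: disconjugacy, principal
solutions, Green's functions, complete monotonicity, Trans. Amer. Math. Soc.
{\bf 246}, 1--30 (1978).

\bibitem{Levin} A.Yu. Levin, Non-oscillation of solutions of the equation
$x^{(n)}+p_1(t)x^{(n-1)}+\cdots+p_n(t)x=0$, Russian Math. Surveys {\bf 24},
no.~2, 43--99 (1969).

\bibitem{Manas} M. Ma\~nas, Banded totally positive matrices and positive
bidiagonal factorizations: existence, stability, and Toeplitz orthogonality,
arXiv:2610.08568 (2026).

\bibitem{Metelmann} K. Metelmann, Ein Kriterium f\"ur den Nachweis der
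Totalnichtnegativit\"at von Bandmatrizen, Linear Algebra Appl. {\bf 7},
163--171 (1973).

\bibitem{PSZ} M. P\'etr\'eolle, A.D. Sokal and B.-X. Zhu, Lattice paths and
branched continued fractions: an infinite sequence of generalizations of the
Stieltjes--Rogers and Thron--Rogers polynomials, with coefficientwise
Hankel-total positivity, Mem. Amer. Math. Soc. {\bf 291}, no.~1450 (2023).

\bibitem{Pinkus} A. Pinkus, {\em Totally Positive Matrices} (Cambridge
University Press, 2010).

\bibitem{Polya} G. P\'olya, On the mean-value theorem corresponding to a given
linear homogeneous differential equation, Trans. Amer. Math. Soc. {\bf 24},
312--324 (1922).

\bibitem{Sherman} T.L. Sherman, Conjugate points and simple zeros for ordinary
linear differential equations, Trans. Amer. Math. Soc. {\bf 146}, 397--411
(1969).

\bibitem{Sokal} A.D. Sokal, Multiple orthogonal polynomials, $d$-orthogonal
polynomials, production matrices, and branched continued fractions, Trans.
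Amer. Math. Soc. Ser. B {\bf 11}, 762--797 (2024).

\bibitem{Whitney} A.M. Whitney, A reduction theorem for totally positive
matrices, J. Analyse Math. {\bf 2}, 88--92 (1952).

\end{thebibliography}

\end{document}
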